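\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
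\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The torsion submodules of dual Selmer groups\\ and a question of Greenberg}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Lim compared the $\pi$-primary submodules of the dual Selmer groups of a Galois representation and of its Tate dual over admissible torsion-free pro-$p$ extensions. We compare the whole torsion submodules, over every finitely ramified $p$-adic Lie extension. Once the local conditions are replaced by their divisible parts, each torsion submodule is pseudo-isomorphic to the Iwasawa adjoint of the other, with no hypothesis on ranks or Galois invariants. Over an admissible extension, the unmodified strict Selmer groups have this property for all representations if and only if every decomposition group above $p$ has dimension at least two. Finally, we show that the pseudo-isomorphism proposed by Greenberg over the cyclotomic $\Zp$-extension is false in general. For every odd $p$, it fails for a semi-abelian surface over $\Q$ with good ordinary reduction at $p$ and cotorsion Selmer groups.
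\end{abstract}

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Qp$, with valuation ring $\Op$ and uniformizer $\pi$. Let $F_\infty/F$ be a finitely ramified $p$-adic Lie extension of a number field, with Galois group $G$, and put $\La=\Op\ps{G}$. As in \cite{Lim}, $F$ is totally imaginary if $p=2$. A discrete Galois module $A$ with distinguished submodules $A_v$ at the primes above $p$ has a strict Selmer group and a Greenberg Selmer group over $F_\infty$. We write $X(A)$ and $X^{Gr}(A)$ for their Pontryagin duals, and $A^*$ for the Tate dual of $A$.

The functional equation of $p$-adic $L$-functions predicts a relation between the modules attached to $A$ and to $A^*$. Over the cyclotomic $\Zp$-extension, Greenberg proved such a relation for characteristic ideals \cite[Theorem 2]{G89}. He asked whether $X^{Gr}(A)$ and $X^{Gr}(A^*)^\iota$ are even pseudo-isomorphic, where $\iota$ is the involution $g\mapsto g^{-1}$ (see \cite[p.~130, (66)]{G89} and \cite[Remark 4.1.5]{Lim}). Lim \cite[Theorem 4.1.1]{Lim} settled the $\pi$-primary part. If $F_\infty\supseteq F_\cyc$ and $G$ is pro-$p$ and torsion-free, he showed that $X(A)$ and $X(A^*)$ have equal ranks, and that their $\pi$-primary submodules have the same elementary representation.

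The closest later work is that of Hao and Lim \cite{HL}, which extends a result of Lee \cite{Lee} on abelian varieties. For $F_\infty=F_\cyc$ they obtain a pseudo-isomorphism of torsion submodules under two hypotheses:
\begin{enumerate}
\item[(R1)] $A$ and $A^*$ have finite invariants over $F_\cyc$;
\item[(R2)] $A/A_v$ and $A^*/A_v^*$ have finite invariants over the completions of $F_\cyc$ above $p$.
\end{enumerate}
The second excludes trivial zeros. Over $\Zp^r$-extensions, where they also allow big Galois representations, they compare characteristic ideals under a further finite generation hypothesis. Abelian varieties over $\Zp^r$-extensions are treated in \cite{LLTT}. For noncommutative $G$, functional equations in a Grothendieck group are known for cotorsion Selmer groups \cite{Z,BZ,JO}. For elliptic curves, \cite{Z,BZ} derive them from a map to the Iwasawa adjoint, built from the pairings of Perrin-Riou \cite{PR}.

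We prove three results. Write $\E^1(M)$ for $\Ext^1_\La(M,\La)$, made into a left module by $\iota$. If $G\cong\Zp^r$ and $M$ is torsion, then $\E^1(M)$ is pseudo-isomorphic to $M^\iota$. Let $X^\circ(A)$ be the dual Selmer group defined by the maximal $\La$-divisible submodules of the strict local conditions. Our first result (Theorem \ref{main}) is a pseudo-isomorphism
\[ X^\circ(A)_\tor\lra \E^1\big(X^\circ(A^*)_\tor\big) \]
for every $A$ and every $F_\infty$. The group $G$ may have $p$-torsion, primes may split completely, and the modules may have any rank.

The second result concerns $X(A)$ and $X^{Gr}(A)$ themselves. Suppose for instance that $F_\infty\supseteq F_\cyc$. Then the duality always holds for their $\pi$-primary submodules, which recovers Lim's theorem. It holds for their whole torsion submodules provided that the analogue of (R2) holds at those $v|p$ whose decomposition group $G_v$ has dimension one (Theorem \ref{usual}). In particular (R1) is never needed. For $X(A)$, it holds for all $A$ if and only if $\dim G_v\geq2$ for all $v|p$ (Theorem \ref{sharp}).

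This leaves Greenberg's original question at a trivial zero. Our third result (Theorem \ref{counter}) answers it in the negative, for every odd $p$. The counterexample is the Tate module of a semi-abelian surface over $\Q$. It is ordinary and crystalline at $p$, it satisfies (R1), and both Selmer groups are cotorsion. We also give an absolutely irreducible counterexample which is only nearly ordinary (Proposition \ref{artin}). We do not decide the question for irreducible representations with their ordinary filtration.

The proof of the first result combines two known ideas. Divisible local conditions are those for which Flach \cite{Fl} constructed the Cassels--Tate pairing over a number field, and $\La$-divisible local conditions occur in \cite{G16}. Nekov\'a\v{r} \cite[Chapter 10]{Nek} showed, for commutative coefficients, how to extract such pairings from the duality of Selmer complexes. We attach a Selmer complex to the divisible conditions and dualize it by the theorem of Fukaya--Kato and Lim--Sharifi \cite{FK,LS}. Divisibility makes the only error term pseudo-null. For the counterexample, we construct a generalized Jacobian whose $p$-integral points span its $p$-adic points. Global duality then forces the $\Ga$-invariants of the two Selmer groups to have different coranks, where $\Ga=\Gal(\Q_\cyc/\Q)$.

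Sections \ref{alg} and \ref{arith} contain the algebraic and arithmetic preparations. The duality theorems are proved in Section \ref{dual}, and the counterexamples are in Section \ref{question}.

\section{Algebraic Preliminaries}\label{alg}

In this section $G$ is any compact $p$-adic Lie group, $\La=\Op\ps{G}$, and modules are finitely generated left $\La$-modules.

\subsection{Torsion modules and adjoints}

Fix an open normal uniform subgroup $G_0$ of $G$. The ring $\La_0=\Op\ps{G_0}$ is a Noetherian Auslander regular domain (see \cite[Theorem 3.26]{V} and \cite[\S2.2]{Lim}). The words \emph{torsion}, \emph{torsion-free} and \emph{pseudo-null} refer to the underlying $\La_0$-module, and we put $\rank M=\rank_{\La_0}M/[G:G_0]$. A submodule is \emph{saturated} if the quotient is torsion-free. Pseudo-null modules form a Serre subcategory. A \emph{pseudo-isomorphism} is a $\La$-homomorphism with pseudo-null kernel and cokernel.

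Put $\E^i(M)=\Ext^i_\La(M,\La)$ and $\DD=\mathrm{RHom}_\La(-,\La)$, with right modules turned into left modules by $\iota$. The functors $\E^i$ commute with restriction to open subgroups \cite[Lemma 2.3]{Ja}. Hence $M$ is torsion if and only if $\E^0(M)=0$, and pseudo-null if and only if $\E^0(M)=\E^1(M)=0$. The torsion submodule $M_\tor$ is the common kernel of all homomorphisms $M\to\La$, so it is a $\La$-submodule.

\begin{lem}\label{adj}
\begin{enumerate}
\item[$(a)$] $\E^0(M)$ is torsion-free of the same rank as $M$, $\E^1(M)$ is torsion, and $\E^i(M)$ is pseudo-null for $i\geq2$.
\item[$(b)$] The map $\E^1(M)\to\E^1(M_\tor)$ is a pseudo-isomorphism.
\item[$(c)$] If $M$ is torsion, then $\E^1(M)$ has no nonzero pseudo-null submodule.
\item[$(d)$] Let $H\subseteq G$ be a closed subgroup of dimension $e$. Let $M=\La\otimes_{\Op\ps{H}}N$, with $N$ finitely generated over $\Op$. Then $\E^i(M)=0$ for $i<e$. The module $\E^e(M)$ has no $\pi$-torsion, and it is zero if and only if $N$ is finite.
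\end{enumerate}
\end{lem}

\begin{proof}
We check (a)--(c) over $\La_0$. The first assertion of (a) holds over any Noetherian domain, and the others are the Auslander condition.

The module $M/M_\tor$ embeds in a free module, say with cokernel $P$. So $\E^1(M/M_\tor)\cong\E^2(P)$ is pseudo-null, and the long exact sequence gives (b).

A torsion module is a quotient of a finite sum of modules $\La_0/\La_0f$ with $f\neq0$. Its $\E^1$ therefore embeds in a sum of the same shape. If $P$ is pseudo-null, then $\Hom(P,\La_0/\La_0f)=0$, because $\E^0(P)=\E^1(P)=0$. This gives (c).

Finally, $\La$ is faithfully flat over $\Op\ps{H}$, so $\E^i$ commutes with induction and (d) reduces to the case $G=H$. By \cite[Corollary 2.6]{Ja}, the only nonzero adjoint of an $\Op$-free $N$ is then $\E^e(N)$, which is $\Op$-free of the same rank, and the only nonzero adjoint of a finite $N$ is $\E^{e+1}(N)$.
\end{proof}

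By (a), the functor $\E^1$ is exact on torsion modules up to pseudo-null modules.

\begin{lem}\label{edge}
Let $C$ be a complex with bounded, finitely generated cohomology, and let $n\in\Z$.
\begin{enumerate}
\item[$(a)$] The natural map $H^n(\DD C)\to\E^0(H^{-n}(C))$ has kernel $H^n(\DD C)_\tor$ and pseudo-null cokernel.
\item[$(b)$] There is a natural pseudo-isomorphism $H^n(\DD C)_\tor\to\E^1(H^{1-n}(C)_\tor)$.
\item[$(c)$] If $H^j(C)=0$ for $j>1-n$, then $H^n(\DD C)_\tor\cong\E^1(H^{1-n}(C))$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the spectral sequence $E_2^{i,j}=\E^i(H^{-j}(C))\Rightarrow H^{i+j}(\DD C)$, and let $\mathrm{Fil}^\bullet$ be the filtration on $H^n(\DD C)$. The columns $i\geq2$ are pseudo-null. No differential enters the columns $i=0,1$, so there $E_\infty^{i,j}$ is a submodule of $E_2^{i,j}$ with pseudo-null quotient. By Lemma \ref{adj}(a), $\mathrm{Fil}^1$ is torsion and $\mathrm{Fil}^0/\mathrm{Fil}^1$ is torsion-free. This proves (a).

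As $\mathrm{Fil}^2$ is pseudo-null, the map $\mathrm{Fil}^1\to\E^1(H^{1-n}(C))$ is a pseudo-isomorphism. Now Lemma \ref{adj}(b) gives (b). In the situation of (c), both $\mathrm{Fil}^2$ and the targets of the differentials leaving $E^{1,n-1}$ vanish.
\end{proof}

\subsection{$\pi$-primary modules}

Let $M(\pi)$ be the $\pi$-primary submodule of $M$, and let $\mu(M)$ be the $\mu$-invariant over $\La_0$. We use three facts from \cite[Lemmas 2.3.1 and 2.4.1]{Lim}. The invariant $\mu$ is additive on torsion modules. It vanishes if and only if $M(\pi)$ is pseudo-null. If $M$ is torsion and $\mu(M)=0$, then $M/\pi M$ is pseudo-null.

\begin{lem}\label{pi}
Let $M$ and $N$ be torsion modules.
\begin{enumerate}
\item[$(a)$] If $\mu(N)=0$, then $\mu(\E^1(N))=0$.
\item[$(b)$] A homomorphism $M\to\E^1(N)$ whose kernel and cokernel have $\mu=0$ induces a pseudo-isomorphism $M(\pi)\to\E^1(N(\pi))$.
\end{enumerate}
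\end{lem}

\begin{proof}
Put $N_f=N/N(\pi)$. Since $N_f/\pi N_f$ is pseudo-null, $\pi$ is injective on $\E^1(N_f)$. The exact sequence
\[0\lra\E^1(N_f)\lra\E^1(N)\lra\E^1(N(\pi))\lra\E^2(N_f)\]
now gives (a). In (b), it shows that $M\to\E^1(N(\pi))$ has kernel and cokernel with $\mu=0$. The inclusion $M(\pi)\to M$ has the same property, hence so does the composite. The kernel and cokernel of the composite are $\pi$-primary, so they are pseudo-null.
\end{proof}

\section{Arithmetic Preliminaries}\label{arith}

A \emph{datum} over $F$ consists of the following.
\begin{enumerate}
\item[(a)] A cofree $\Op$-module $A$ of finite corank $d$, with a continuous $\Op$-linear action of $\Gal(\bar F/F)$ ramified at finitely many primes.
\item[(b)] For each $v|p$, a cofree $\Gal(\bar F_v/F_v)$-submodule $A_v$ of corank $d_v$.
\end{enumerate}
For real $v$, let $d_v^+$ be the corank of $H^0(F_v,A)$. Put
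\[\delta(A)=\sum_{v|p}(d-d_v)[F_v:\Qp]-dr_2(F)-\sum_{v\ \mathrm{real}}(d-d_v^+).\]
The data of \cite{Lim} are those with $\delta(A)=0$, and we call them \emph{balanced}.

Let $T\supseteq T_v$ be the Tate modules of $A\supseteq A_v$, and let $V=T\otimes_\Op K$. The dual datum is $A^*=\Hom(T,\mu_{p^\infty})$, with $A_v^*=\Hom(T/T_v,\mu_{p^\infty})$. It has Tate modules $T^*\supseteq T_v^*$, and we put $V^*=T^*\otimes_\Op K$. We fix a generator of the different of $\Op$. This identifies $T^*$ with $\Hom_\Op(T,\Op(1))$, and $T^*/T_v^*$ with $\Hom_\Op(T_v,\Op(1))$.

From now on $F_\infty/F$ is a Galois extension whose group $G$ is a compact $p$-adic Lie group. We assume that there is a finite set $S$ of primes, containing those above $p$ and $\infty$, outside which $A$ and $F_\infty$ are unramified. Let $S_f$ be the set of finite primes in $S$. For $v\in S_f$ we fix a prime $w$ of $F_\infty$ above $v$, with decomposition group $G_v$. The extension is \emph{admissible} if it contains $F_\cyc$, and then every $G_v$ is infinite.

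\subsection{Selmer groups}

Put $\cH_v^i(A)=\varinjlim\bigoplus_{v'|v}H^i(F'_{v'},A)$, where $F'$ runs over the finite extensions of $F$ in $F_\infty$. This module is coinduced from the $G_v$-module $H^i(F_{\infty,w},A)$. The strict local condition $\cL_v(A)\subseteq\cH^1_v(A)$ is coinduced from the kernel of
\[H^1(F_{\infty,w},A)\lra
\begin{cases}H^1(F_{\infty,w},A/A_v)&\text{if }v|p,\\
H^1(F_{\infty,w}^{ur},A)&\text{if }v\nmid p.\end{cases}\]
Greenberg's condition $\cL_v^{Gr}(A)$ is defined in the same way, with target $H^1(F^{ur}_{\infty,w},A/A_v)$ for $v|p$. Writing $\vee$ for the Pontryagin dual, put
\[Z_v(A)=\big(\cL_v(A)^\vee\big)_\tor.\]
The annihilator $\cL_v^\circ(A)$ of $Z_v(A)$ is the maximal $\La$-divisible submodule of $\cL_v(A)$, that is, the largest submodule with torsion-free dual.

Each of the three families of conditions cuts out a Selmer group in $H^1(G_S(F_\infty),A)$. We denote the duals by $X(A)$, $X^{Gr}(A)$ and $X^\circ(A)$. There is a surjection $X^{Gr}(A)\to X(A)$ and an exact sequence
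\begin{equation}\label{Z}
\bigoplus_{v\in S_f}Z_v(A)\lra X(A)\lra X^\circ(A)\lra0.
\end{equation}

\subsection{Iwasawa cohomology}

Let $G_S(F)$ act on $\La\otimes_\Op T$ by $\sigma(x\otimes t)=x\bar\sigma^{-1}\otimes\sigma t$. Let $C(T)$ and $L_v(T)$ be the continuous cochain complexes of $G_S(F)$ and $\Gal(\bar F_v/F_v)$ with these coefficients. The complex $L_v$ is also defined for lattices with only a local Galois action. Put $L(T)=\bigoplus_{v\in S_f}L_v(T)$ and $C_c(T)=\mathrm{Cone}(C(T)\to L(T))[-1]$. We obtain a triangle
\[L(T)[-1]\stackrel{\partial}{\lra}C_c(T)\lra C(T)\stackrel{\loc}{\lra}L(T).\]
We quote the following results.

\medskip\noindent\textbf{(D1)} \emph{Poitou--Tate duality} (\cite[1.6.12]{FK}, \cite[Theorem 4.2.6]{LimPT}, with Shapiro's lemma). One has
\[H^i(C_c(T^*))\cong H^{3-i}(G_S(F_\infty),A)^\vee,\qquad H^i(L_v(T^*))\cong\cH_v^{2-i}(A)^\vee.\]
Up to sign, $\partial$ is dual to localization.

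\medskip\noindent\textbf{(D2)} \emph{Duality over $\La$} (\cite[1.6.12]{FK} and the main theorem of \cite{LS}). Cup products give an isomorphism of triangles
\[\big(L(T^*)[-1]\to C_c(T^*)\to C(T^*)\big)\cong\big(\DD L(T)\to\DD C(T)\to\DD C_c(T)\big)[-3].\]
On the first terms it is the sum of isomorphisms $L_v(T^*)\cong\DD L_v(T)[-2]$. The local isomorphisms in (D1) and (D2) hold for every local lattice and are functorial in it.

\medskip\noindent\textbf{(D3)} \emph{Euler characteristics.} The complexes are perfect and commute with derived base change \cite[1.6.5]{FK}. So $\chi=\sum(-1)^i\rank H^i$ can be computed after applying $\Op\otimes^{\mathbf L}_{\La_0}-$. Tate's formulas give $\chi(L_v(T))=-d[F_v:\Qp]$ for $v|p$, and $\chi(L_v(T))=0$ for $v\nmid p$. If all real primes remain real in $F_\infty$, they also give
\[\chi(C(T))=-dr_2(F)-\sum_{v\ \mathrm{real}}(d-d_v^+).\]

By (D2) and Lemma \ref{edge}(a), there is a map
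\begin{equation}\label{pair}
H^1(L_v(T^*))\lra\E^0\big(H^1(L_v(T))\big)
\end{equation}
whose kernel is the torsion submodule. For a submodule $D$ of $H^1(L_v(T))$, let $D^\perp$ consist of the classes whose image under \eqref{pair} vanishes on $D$. We use the same notation for $L(T)$.

Suppose that $G_v$ is infinite. For every local lattice, $H^2(L_v)$ is then torsion by (D1) and Lemma \ref{adj}(d), and hence so is $H^0(L_v)$ by (D2). If moreover $v\nmid p$, then $H^1(L_v)$ is torsion by (D3).

\subsection{Divisible local conditions}

Let $I_v(T^*)\subseteq D_v(T^*)\subseteq H^1(L_v(T^*))$ be the annihilators of $\cL_v(A)$ and $\cL_v^\circ(A)$ under (D1). Thus $D_v(T^*)$ is the saturation of $I_v(T^*)$, and $Z_v(A)=D_v(T^*)/I_v(T^*)$. Let $I(T^*)$ and $D(T^*)$ be the sums over $S_f$. By (D1),
\begin{equation}\label{pres}
X(A)=H^2(C_c(T^*))/\partial I(T^*),\qquad X^\circ(A)=H^2(C_c(T^*))/\partial D(T^*).
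\end{equation}
Exchanging $A$ and $A^*$ defines $I_v(T)$ and $D_v(T)$.

\begin{lem}\label{local}
\begin{enumerate}
\item[$(a)$] $D_v(T)^\perp=D_v(T^*)$ for every $v\in S_f$.
\item[$(b)$] If $v\nmid p$ and $G_v$ is infinite, then $\cL_v(A)=0$.
\item[$(c)$] If $v|p$, then $Z_v(A)$ embeds in
\[\E^1\big(\La\otimes_{\Op\ps{G_v}}H^0(F_{\infty,w},A^*/A_v^*)^\vee\big).\]
The embedding is an isomorphism if $A_v=A$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $v|p$. As $\cL_v(A)$ is the image of $\cH^1_v(A_v)$, the module $I_v(T^*)$ is the kernel of
\[\rho:H^1(L_v(T^*))\lra H^1(L_v(T^*/T_v^*)).\]
So $D_v(T^*)$ consists of the classes $y$ with $\rho(y)$ torsion. Likewise $I_v(T)$ is the kernel of the map to $H^1(L_v(T/T_v))$, which is the image of $H^1(L_v(T_v))$.

By functoriality, $y\in I_v(T)^\perp$ if and only if $\rho(y)$ maps to zero in $\E^0(H^1(L_v(T_v)))$. By \eqref{pair} for $T_v$, this means that $\rho(y)$ is torsion. Saturation does not change the orthogonal complement, so (a) follows. Moreover, $\rho$ embeds $Z_v(A)$ in $H^1(L_v(T^*/T_v^*))_\tor$, and $\rho$ is the identity if $A_v=A$. By (D2) and Lemma \ref{edge}(c), this torsion module is $\E^1(H^2(L_v(T_v)))$. Now (D1) gives (c).

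Suppose next that $v\nmid p$ and $G_v$ is infinite. The group $G_v$ has an open pro-$p$ subgroup, and a totally and tamely ramified Galois extension of a local field is finite. So $F_{\infty,w}$ contains the unramified $\Zp$-extension of $F_v$, and its unramified $H^1$ vanishes. This proves (b). Hence $D_v(T)$ and $D_v(T^*)$ are the full cohomology groups. They are torsion, so (a) holds.

Suppose finally that $v\nmid p$ and $G_v$ is finite, so that $k=F_{\infty,w}$ is a local field. Then $H^1(L_v(T))=\La\otimes_{\Op[G_v]}H^1(k,T)$, and \eqref{pair} is induced from the Tate pairing over $k$. The spaces $H^1_{ur}(k,V)$ and $H^1_{ur}(k,V^*)$ are exact orthogonal complements. Their images are the divisible parts of $H^1_{ur}(k,A)$ and $H^1_{ur}(k,A^*)$. Induction from $G_v$ sends finite modules to torsion modules, and $\Op$-free modules to $\La_0$-free modules. Therefore $D_v(T)$ is induced from the preimage of $H^1_{ur}(k,V)$ in $H^1(k,T)$, and similarly for $T^*$. These preimages are orthogonal complements, which gives (a).
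\end{proof}

Call a prime $v|p$ \emph{exceptional} if $\dim G_v=1$ and at least one of the groups $H^0(F_{\infty,w},A/A_v)$ and $H^0(F_{\infty,w},A^*/A_v^*)$ is infinite.

\begin{lem}\label{kernel}
Suppose that $G_v$ is infinite for all $v\in S_f$. Let $Y$ be $X$ or $X^{Gr}$, and let $N(A)$ be the kernel of $Y(A)\to X^\circ(A)$. Then $N(A)$ is torsion and $\mu(N(A))=0$. If no prime is exceptional, then $N(A)$ is pseudo-null.
\end{lem}

\begin{proof}
By Lemmas \ref{local} and \ref{adj}(d), the torsion module $Z_v(A)$ has no $\pi$-torsion, and it is zero unless $v$ is exceptional. With \eqref{Z}, this settles the case $Y=X$.

For $v|p$, put $P_v=H^0(F_{\infty,w}^{ur},A/A_v)$ and $W_v=H^1(F^{ur}_{\infty,w}/F_{\infty,w},P_v)$. By inflation-restriction, the kernel of $X^{Gr}(A)\to X(A)$ is a quotient of $\bigoplus_{v|p}\La\otimes_{\Op\ps{G_v}}W_v^\vee$. Let $\phi$ be a topological generator of $\Gal(F^{ur}_{\infty,w}/F_{\infty,w})$. Then $W_v$ embeds in $P_v/(\phi-1)P_v$, which has the same $\Op$-corank as $H^0(F_{\infty,w},A/A_v)$. By Lemma \ref{adj}(d), each summand is therefore torsion, and it is pseudo-null unless $v$ is exceptional. Its $\pi$-primary submodule is induced from a finite module, so it is always pseudo-null.
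\end{proof}

\section{Torsion submodules of dual Selmer groups}\label{dual}

\subsection{Tate dual}

Our first main theorem needs no hypothesis beyond the conventions of Section \ref{arith}.

\begin{thm}\label{main}
For every datum and every finitely ramified $p$-adic Lie extension $F_\infty/F$, there is a pseudo-isomorphism
\[\Phi:X^\circ(A)_\tor\lra\E^1\big(X^\circ(A^*)_\tor\big).\]
Its kernel is the maximal pseudo-null submodule of $X^\circ(A)$. It induces a pseudo-isomorphism $X^\circ(A)(\pi)\to\E^1(X^\circ(A^*)(\pi))$.
\end{thm}

For trivial $G$, this is the duality of \cite{Fl}. The last two assertions follow from the first by Lemmas \ref{adj}(c) and \ref{pi}(b). By \eqref{pres} and Lemma \ref{local}(a), the first is the case $D=D(T)$ of the next proposition, which allows arbitrary divisible local conditions.

\begin{prop}\label{general}
Let $D$ be a saturated submodule of $H^1(L(T))$. Put
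\[Y_D=H^2(C_c(T))/\partial D,\qquad Y_D'=H^2(C_c(T^*))/\partial D^\perp.\]
Then there is a pseudo-isomorphism $(Y_D')_\tor\to\E^1((Y_D)_\tor)$.
\end{prop}

\begin{proof}
Define a subcomplex $U$ of $L(T)$ as follows. In degree $0$ it is all of $L(T)^0$, in degree $1$ it consists of the cocycles with class in $D$, and in other degrees it is zero. Put $M=L(T)/U$. The cohomology of $M$ is concentrated in degrees $1$ and $2$, and
\[H^1(M)=H^1(L(T))/D,\qquad H^2(M)=H^2(L(T)).\]
Let $\Sigma=\mathrm{Cone}(C(T)\to M)[-1]$. There is an exact sequence of complexes
\begin{equation}\label{sigma}
0\lra U[-1]\lra C_c(T)\lra\Sigma\lra0.
\end{equation}
Since $H^1(U)=D$ and $H^2(U)=0$, it gives $H^2(\Sigma)=Y_D$.

Put $U'=\DD M[-2]$. Dualizing $U\to L(T)\to M$ and using (D2), we get a triangle
\[U'\lra L(T^*)\lra\DD U[-2].\]
As $U$ has no cohomology above degree $1$, we have $H^1(\DD U[-2])=\E^0(D)$. The map from $H^1(L(T^*))$ to this module is \eqref{pair} followed by restriction to $D$. So the image of $H^1(U')$ in $H^1(L(T^*))$ is exactly $D^\perp$.

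Dualizing $\Sigma\to C(T)\to M$ and using (D2) again, we get a triangle
\[U'[-1]\lra C_c(T^*)\lra\DD\Sigma[-3]\lra U'.\]
The map $C(T)\to M$ factors through $L(T)$. Hence the first arrow is, up to sign, the composite of $U'[-1]\to L(T^*)[-1]$ with $\partial$. Taking cohomology, we obtain an exact sequence
\begin{equation}\label{key}
0\lra Y_D'\lra H^{-1}(\DD\Sigma)\lra H^0(\DD M).
\end{equation}

We have $H^0(M)=0$, and $H^1(M)_\tor=0$ because $D$ is saturated. So $H^0(\DD M)$ is pseudo-null, by Lemma \ref{edge}(a) and (b) with $n=0$. Thus \eqref{key} gives a pseudo-isomorphism $(Y_D')_\tor\to H^{-1}(\DD\Sigma)_\tor$. Compose it with the pseudo-isomorphism $H^{-1}(\DD\Sigma)_\tor\to\E^1(H^2(\Sigma)_\tor)$ of Lemma \ref{edge}(b).
\end{proof}

\subsection{The strict and Greenberg Selmer groups}

\begin{thm}\label{usual}
Suppose that $G_v$ is infinite for all $v\in S_f$, and let $Y$ be $X$ or $X^{Gr}$.
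\begin{enumerate}
\item[$(a)$] There is a pseudo-isomorphism $Y(A)(\pi)\to\E^1(Y(A^*)(\pi))$.
\item[$(b)$] If no prime is exceptional, there is a pseudo-isomorphism
\[Y(A)_\tor\lra\E^1\big(Y(A^*)_\tor\big).\]
\item[$(c)$] If all real primes remain real in $F_\infty$, then $\rank Y(A^*)-\rank Y(A)=\delta(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{kernel}, the sequence $0\to N(A)\to Y(A)_\tor\to X^\circ(A)_\tor\to0$ is exact, and likewise for $A^*$. Together with $\Phi$, these give a sequence
\[0\lra N(A)\lra Y(A)_\tor\lra\E^1(Y(A^*)_\tor)\lra\E^1(N(A^*))\lra0\]
which is exact up to pseudo-null modules. Lemmas \ref{kernel} and \ref{pi} now give (a) and (b).

For (c), take $D=D(T)$ in the proof of Proposition \ref{general}. Then $\rank Y(A^*)=\rank H^2(\Sigma)$. By \eqref{key} and Lemma \ref{edge}(a), $\rank Y(A)=\rank H^1(\Sigma)$. The modules $H^3(C_c(T))$ and $H^3(C_c(T^*))$ are finitely generated over $\Op$ by (D1), so they are torsion. Hence $H^3(\Sigma)$ is torsion by \eqref{sigma}, and $H^0(\Sigma)\subseteq H^0(C(T))$ is torsion by (D2). The difference of ranks is therefore $\chi(\Sigma)=\chi(C(T))-\chi(M)$. Since all local $H^0$ and $H^2$ are torsion,
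\[\chi(M)=-\sum_{v|p}\rank H^1(L_v(T/T_v))=-\sum_{v|p}(d-d_v)[F_v:\Qp].\]
The formula for $\chi(C(T))$ in (D3) completes the proof.
\end{proof}

\begin{remark}
(1) One has $\E^1(\La/\pi^a)\cong\La/\pi^a$. So for torsion-free pro-$p$ groups and balanced data, (a) and (c) give \cite[Theorem 4.1.1]{Lim}.

(2) For an admissible $\Zp^r$-extension, (R2) implies that no prime is exceptional. Then (b) says that $X^{Gr}(A)_\tor$ and $(X^{Gr}(A^*)_\tor)^\iota$ are pseudo-isomorphic. For coefficients in $\Op$, this strengthens the functional equations of \cite{HL} and removes both (R1) and the finite generation hypothesis.
\end{remark}

The next theorem determines the admissible extensions over which the strict Selmer groups always satisfy the full duality.

\begin{thm}\label{sharp}
For an admissible extension $F_\infty/F$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $\dim G_v\geq2$ for every $v|p$.
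\item[$(b)$] For every balanced datum there is a pseudo-isomorphism $X(A)_\tor\to\E^1(X(A^*)_\tor)$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{usual}(b) shows that (a) implies (b). Suppose that the set $S_1$ of primes $v|p$ with $\dim G_v=1$ is not empty. We construct a balanced datum which violates (b), enlarging $S$ as needed.

Choose a prime $q\equiv1\pmod{8p}$ unramified in $F_\infty/\Q$, and let $\eta$ be the character of $\Q(\sqrt q)$. Put $A_1=(K/\Op)(\eta)(1)$, with $A_{1,v}=A_1$ for all $v|p$. Then $\delta(A_1)=-r_1(F)-r_2(F)$.

For $v\in S_1$, the field $F_{\infty,w}$ is finite over the cyclotomic $\Zp$-extension of $\Qp$. So it has finite residue degree $f_v$ over $\Qp$. Choose an odd prime $r$ larger than all the $f_v$, and a Dirichlet character $\theta$ of order $r$ with $\theta(p)\neq0,1$. For the conductor of $\theta$ one can take a prime which splits completely in $\Q(\mu_r)$ but not in $\Q(\mu_r,p^{1/r})$. Put $A_2=\Z[\mu_r]\otimes K/\Op$, with Galois action through $\theta$ and with $A_{2,v}=0$. Since $\theta$ is even, $\delta(A_2)=(r-1)(r_1(F)+r_2(F))$. The group $H^0(F_{\infty,w},A_2)$ is finite for $v\in S_1$.

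The datum $A=A_1^{r-1}\oplus A_2$ is balanced, and $X(A^*)=X^\circ(A^*)$ by Lemmas \ref{local} and \ref{adj}(d). Suppose that (b) holds. By Theorem \ref{main}, $X(A)_\tor$ and $X^\circ(A)_\tor$ are then isomorphic in the quotient category by pseudo-null modules. An epimorphism between isomorphic Noetherian objects is an isomorphism. So $X(A)\to X^\circ(A)$ has pseudo-null kernel, and hence so does $X(A_1)\to X^\circ(A_1)$.

For $v\in S_1$, the character $\eta$ is trivial at $v$. So $Z_v(A_1)$ is not pseudo-null, by Lemma \ref{local}(c) and Lemma \ref{adj}(c),(d). To reach a contradiction, it suffices to show that $\bigoplus_{v|p}Z_v(A_1)\to X(A_1)$ is injective.

We have $I_v(T_1^*)=0$ for $v|p$. By \eqref{pres}, an element of the kernel is therefore the component above $p$ of $\loc(y)$, for some $y\in H^1(C(T_1^*))$ with $\loc(y)$ torsion. The kernel of $\loc$ is a quotient of $H^2(G_S(F_\infty),A_1)^\vee$. The weak Leopoldt conjecture holds for cyclotomic $\Zp$-extensions \cite[10.3.22 and 10.3.25]{NSW}, so this $H^2$ vanishes over $F_\infty(\mu_{2p},\sqrt q)$. Over $F_\infty$ it therefore has finite exponent. Thus $y$ is torsion. But (D2), Lemma \ref{edge}(c) and (D1) give
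\[H^1(C(T_1^*))_\tor\cong\E^1\big(H^0(F_\infty,A_1^*)^\vee\big).\]
This is zero by Lemma \ref{adj}(d), since $H^0(F_\infty,A_1^*)$ is finite. Hence $y=0$.
\end{proof}

\section{Greenberg's question}\label{question}

In this section $p$ is odd, $\Op=\Zp$, $F=\Q$, $F_\infty=\Q_\cyc$ and $G=\Ga$. Let $V'\subseteq V$ be the subspace corresponding to $A_p$. Put
\[g(A)=\rank_{\Zp}X^{Gr}(A)_\Ga=\rank X^{Gr}(A)+\rank_{\Zp}\big(X^{Gr}(A)_\tor\big)_\Ga.\]
For a balanced datum, $X^{Gr}(A)$ and $X^{Gr}(A^*)$ have the same rank by Theorem \ref{usual}(c). So if $g(A)\neq g(A^*)$, then $X^{Gr}(A)_\tor$ and $(X^{Gr}(A^*)_\tor)^\iota$ are not pseudo-isomorphic.

\subsection{Descent to $\Q$}

Let $H(V)\subseteq H^1(G_S(\Q),V)$ be the space of classes unramified at all $\ell\neq p$. For a subspace $\mathcal F$ of $H^1(\Qp,V)$, let $H_{\mathcal F}(V)$ be its preimage in $H(V)$. We write $H_0(V)$ when $\mathcal F=0$, and $H_+(V)$ when $\mathcal F$ is the image of $H^1(\Qp,V')$. The orthogonal complement of this image defines $H_+(V^*)$.

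If $V$ and $V^*$ have no global invariants, the Greenberg--Wiles formula (the limit form of \cite[8.7.9]{NSW}) reads
\begin{equation}\label{GW}
\dim H_{\mathcal F}(V)-\dim H_{\mathcal F^\perp}(V^*)=\dim\mathcal F-\dim H^0(\Qp,V)-d_\infty^+.
\end{equation}

\begin{lem}\label{control}
If $H^0(\Q_\cyc,A)$ is finite, then $\dim H_+(V)\leq g(A)\leq\dim H(V)$.
\end{lem}

\begin{proof}
The restriction map $H^1(G_S(\Q),A)\to H^1(G_S(\Q_\cyc),A)^\Ga$ is onto and has finite kernel. So $g(A)$ is the corank of the preimage $P$ of the Greenberg Selmer group. The map $H^1(G_S(\Q),V)\to H^1(G_S(\Q),A)$ has a lattice as kernel and has finite cokernel. Hence $g(A)$ is the dimension of the largest subspace $W$ which maps into $P$.

Clearly $W\supseteq H_+(V)$. The classes in $P$ are unramified at $\ell\neq p$, because $\Q_\cyc/\Q$ is. The kernel of $H^1(\Q_\ell^{ur},V)\to H^1(\Q_\ell^{ur},A)$ is finitely generated over $\Zp$, so it contains no line. Therefore $W\subseteq H(V)$.
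\end{proof}

\subsection{A semi-abelian surface}

\begin{thm}\label{counter}
For every odd prime $p$ there is a semi-abelian surface $J$ over $\Q$, with good ordinary reduction at $p$, which has the following properties. Let $A=J[p^\infty]$, and let $A_p$ be its connected part at $p$.
\begin{enumerate}
\item[$(a)$] The datum is balanced. Inertia at $p$ acts on $A_p$ by the cyclotomic character, and trivially on $A/A_p$.
\item[$(b)$] $H^0(\Q_\cyc,A)$ and $H^0(\Q_\cyc,A^*)$ are finite.
\item[$(c)$] $X^{Gr}(A)$ and $X^{Gr}(A^*)$ are torsion.
\item[$(d)$] $g(A)>g(A^*)$. Hence $X^{Gr}(A)$ and $X^{Gr}(A^*)^\iota$ are not pseudo-isomorphic.
\end{enumerate}
\end{thm}

The proof occupies the rest of this subsection. We first choose the reduction modulo $p$.

\begin{lem}\label{ordinary}
There is a square $u\in\Fp\setminus\{0,-1\}$ such that $y^2=1+u(x^2-1)^2$ defines an ordinary curve of genus one.
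\end{lem}

\begin{proof}
The quartic is separable for $u\neq0,-1$. Put $m=(p-1)/2$. The Hasse invariant is the coefficient of $x^{p-1}$ in the $m$th power of the quartic, namely
\[(-1)^m\sum_{m/2\leq j\leq m}\binom mj\binom{2j}m u^j.\]
Its leading coefficient is nonzero modulo $p$, so it has at most $\lfloor m/2\rfloor$ nonzero roots. There are $m$ allowed values of $u$ if $m$ is odd, and $m-1$ if $m$ is even. This suffices unless $p=5$. In that case $u=1$ gives the value $8\neq0$.
\end{proof}

Put $(a_1,a_2,a_3,a_4)=(1,\,1+p,\,-1,\,-1+2p)$. By Dirichlet's theorem, there is a squarefree integer $n>0$ with $-n\equiv u\pmod p$ which is divisible by every prime $\ell\neq p$ dividing $6(p-4)$. Put
\[f(x)=1-n\prod_{i=1}^4(x-a_i),\qquad k=\Q(\sqrt{-n}).\]
For example, when $p=3$ one can take $f(x)=1-2(x^2-1)(x-4)(x-5)$. The prime $p$ splits in $k$, and $f$ reduces modulo $p$ to the quartic of Lemma \ref{ordinary}.

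We claim that $f$ is not a square in $\bar{\mathbb F}_\ell[x]$ for any $\ell\nmid n$. This is clear for $\ell=p$. Otherwise, suppose that $f=-nh^2$ with $h$ monic. Then $\prod(x-a_i)=(h+e)(h-e)$ for a constant $e$, so two of the $a_i$ have the same sum as the other two. The three possible differences of such sums are $4-p$, $-3p$ and $p$, up to sign. None is divisible by $\ell$, which proves the claim.

Let $\mathcal C$ be the double cover of $\mathbb P^1$ over $\Z[1/n]$ given by
\[y^2=z^2\cdot z^4f(x/z).\]
It is projective and flat, and by the claim its fibres are geometrically integral. So $J=\mathrm{Pic}^0_{\mathcal C/\Z[1/n]}$ is a smooth separated group scheme of finite type \cite[\S9.3, Theorem 1]{BLR}.

Over $\Q$ and over $\Fp$, the only singularity of $\mathcal C$ is a node at $z=0$, whose branches are defined by $\sqrt{-n}$. The normalization is the genus one curve $y^2=f(x)$. By \cite[\S9.2]{BLR}, there is an exact sequence
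\[0\lra\mathbb T\lra J_\Q\lra B\lra0,\]
where $\mathbb T$ is the norm one torus of $k$, and $B$ is an elliptic curve with good ordinary reduction at $p$. Similarly, $J_{\Fp}$ is an extension of an ordinary elliptic curve by $\mathbb G_m$.

It follows that $J[p^\infty]$ is a $p$-divisible group of height $3$ over $\Zp$, whose connected part is of multiplicative type and has height $2$. Let $\psi$ be the quadratic character of $k$, and let $V(B)$ be the rational Tate module of $B$. Then $V$ is an extension of $V(B)$ by $\Qp(\psi)(1)$. The subspace $V'$ contains $\Qp(\psi)(1)$, and $V/V'$ is the unramified quotient of $V(B)$.

\begin{lem}\label{points}
The image of $H_+(V)$ in $H^1(\Qp,V)$ has dimension at least $3$.
\end{lem}

\begin{proof}
Since $n$ is even, the points $Q_i=(a_i,1)$ of the chart $y^2=f(x)$ are sections of the smooth locus of $\mathcal C$. Let $\varpi$ generate a positive power of a prime of $k$ above $p$. Put
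\[\xi_1=[Q_2-Q_1],\qquad\xi_2=[Q_4-Q_3],\qquad\xi_3=\varpi/\bar\varpi.\]
Then $\xi_1,\xi_2\in J(\Z[1/n])$ and $\xi_3\in\mathbb T(\Q)$. We may assume that $S$ contains the primes dividing $n\,\mathrm{disc}(f)$. We show that the Kummer classes of the $\xi_i$ lie in $H_+(V)$ and are independent at $p$.

Let $\ell\neq p$. If $\ell|n$, then $\ell$ ramifies in $k$, so $\mathbb T(\Q_\ell)$ and $J(\Q_\ell)$ are compact. If $\ell\nmid n$, then $\xi_1,\xi_2\in J(\Z_\ell)$ and $\xi_3$ is a unit at $\ell$. In both cases each $\xi_i$ lies in a compact subgroup of $J(\Q_\ell)$. Such a group has a pro-$\ell$ subgroup of finite index, so the Kummer classes vanish in $H^1(\Q_\ell,V)$.

At $p$, the points $\xi_1$ and $\xi_2$ lie in $J_1=\ker(J(\Zp)\to J(\Fp))$. The formal group is $p$-divisible over $\bar{\Q}_p$ and has torsion subgroup $A_p$. So their Kummer classes come from $H^1(\Qp,V')$. The same holds for $\xi_3$, since $\Qp(\psi)(1)\subseteq V'$. Thus all three classes lie in $H_+(V)$.

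As $p$ is odd, $J_1\cong\Zp^2$ and
\[J_1/pJ_1=\ker\big(J(\Z/p^2)\to J(\Fp)\big)\cong\mathrm{Lie}\,J_{\Fp}.\]
This Lie algebra is dual to the space of sections of the dualizing sheaf of $\mathcal C_{\Fp}$, which has basis $dx/y$, $x\,dx/y$. The derivative of the Abel--Jacobi map at a smooth point is given by evaluating these forms. Modulo $p^2$, the section $Q_2$ differs from $Q_1$ by the tangent vector with $dx=1$ at $(1,1)$. The section $Q_4$ differs from $Q_3$ by the tangent vector with $dx=2$ at $(-1,1)$. So $\xi_1$ and $\xi_2$ have coordinates $(1,1)$ and $(2,-2)$ in $J_1/pJ_1$. Hence they form a $\Zp$-basis of $J_1$.

The point $\xi_3$ has nonzero valuation in $\mathbb T(\Qp)\cong\Qp^\times$. So $J_1\times\xi_3^\Z$ is a subgroup of finite index in $J(\Qp)$. The three points therefore form a basis of $(\varprojlim_j J(\Qp)/p^j)\otimes\Qp$, and the Kummer map embeds this space in $H^1(\Qp,V)$.
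\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
We have $d=3$ and $d_p=2$. Since $\psi$ is odd, $d_\infty^+=2$. So $\delta(A)=0$, and the structure of $J[p^\infty]$ over $\Zp$ gives the rest of (a).

Over the cyclotomic $\Zp$-extension of $\Qp$, inertia acts nontrivially on $V'$, and Frobenius acts on $V/V'$ by the unit root of $B$, which is not $1$. So $V$ and $V(B)$ have no invariants over that field. In particular $H^0(\Qp,V)=0$. The representation $V^*$ is an extension of $\Qp(\psi)$ by $V(B)$, and $\psi$ is nontrivial over $\Q_\cyc$. This proves (b).

The Greenberg Selmer group of $A$ maps to that of $B[p^\infty]$, which is the classical Selmer group of $B$ over $\Q_\cyc$ \cite[\S2]{G99}. The latter is cotorsion by Kato's theorem \cite[Theorem 17.4]{Ka} and modularity \cite{BCDT}. The kernel of the map lies in the image of $H^1(G_S(\Q_\cyc),\mathbb T[p^\infty])$. Over $\Q_\cyc$, the action on $\mathbb T[p^\infty]$ is through an even character of finite order. So this $H^1$ is cotorsion, because the $S$-ramified cyclotomic Iwasawa module of a totally real field is torsion \cite[11.3.2]{NSW}. Hence $X^{Gr}(A)$ is torsion, and Theorem \ref{usual}(c) gives (c).

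Finally, \eqref{GW} with $\mathcal F=0$ gives $\dim H(V^*)=\dim H_0(V)+2$. By Lemmas \ref{control} and \ref{points},
\[g(A)\geq\dim H_+(V)\geq\dim H_0(V)+3>\dim H(V^*)\geq g(A^*).\qedhere\]
\end{proof}

\begin{remark}
Since $\psi(p)=1$, the prime $p$ is exceptional here, in agreement with Theorem \ref{usual}(b). Thus (R2) cannot be dropped, even for cotorsion Selmer groups of ordinary representations coming from geometry. By Theorem \ref{main}, the modules $X^\circ(A)$ and $X^\circ(A^*)^\iota$ are pseudo-isomorphic in the same example.
\end{remark}

\subsection{An irreducible example}

Among all balanced data, the failure does not depend on reducibility. In the next statement we do not claim that the Selmer groups are cotorsion.

\begin{prop}\label{artin}
Let $k$ be a quartic field with exactly one complex prime, whose Galois closure has group $S_4$. Suppose that $p$ splits completely in $k$. Let $V$ be the absolutely irreducible representation with $\mathrm{Ind}_k^\Q\Qp=\Qp\oplus V$. Then there is a plane $V'\subset V$ such that, for every stable lattice, the resulting datum is balanced, satisfies {\rm(R1)}, and has $g(A)<g(A^*)$.
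\end{prop}

\begin{proof}
The decomposition group at $p$ acts trivially on $V$, and $d_\infty^+=2$. So every plane $V'$ gives a balanced datum. Both $V$ and $V^*$ remain irreducible over $\Q(\mu_{p^\infty})$, which gives (R1).

We recall why Leopoldt's conjecture holds for $k$. Let $\epsilon_1,\epsilon_2$ be independent units, and let $\sigma_1,\sigma_2,\sigma_3$ be three embeddings of $k$ in $\Qp$. The rows of the $2\times3$ matrix $(\log_p\sigma_j\epsilon_i)$ are independent over $\Q$. The multiplicative relations among the four conjugates of $\epsilon_1$ span a proper $S_4$-stable subspace of $\Q^4$ containing $(1,1,1,1)$, so they span only that line. Hence the columns are also independent over $\Q$. By the $p$-adic six exponentials theorem \cite{Se}, such a matrix has rank $2$.

By Shapiro's lemma, $H(V)$ therefore has dimension $r_2(k)=1$. A generator restricts to a homomorphism $\Gal(\bar{\Q}_p/\Qp)\to V$, whose image spans a space of dimension at most $2$. Let $V'$ be a plane containing this image. Then $H_+(V)=H(V)$. Since $\dim H^1(\Qp,V')=4$, formula \eqref{GW} gives $1-\dim H_+(V^*)=4-3-2$. By Lemma \ref{control}, $g(A)\leq1<2\leq g(A^*)$.
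\end{proof}

\end{document}
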